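\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Decoherence Imposes a Universal Ceiling on Wigner Negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much Wigner negativity survives when $m$ oscillators in an arbitrary state are damped by
Markovian thermal baths. In terms of the accumulated noise $\sigma=(2\bar N+1)(e^{\gamma t}-1)$, the
supremum of $\int|W|$ over all initial states lies between $(2/\pi)\sigma^{-m/2}$ and $\sigma^{-m/2}$,
for every $m$ and every $0<\sigma<1$. This fixes the optimal logarithmic negativity per oscillator exactly,
and we show that reaching it requires entanglement among unboundedly many oscillators. For Fock states we
prove that the numerically observed quantumness peak exists. At weak noise it lies at
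$n\approx0.676/\sigma$ and has less than half the negative volume retained by random superpositions.
\end{abstract}

\maketitle

A quantum oscillator can be prepared in states that are as nonclassical as one likes, but it cannot be kept
in them. The environment erases fine structure in phase space first \cite{zurek03}, and experiments on Fock
states confirm that the more excited states are the shorter lived \cite{brune08,wang08}. A standard measure
of what remains is the negative volume of the Wigner function \cite{kenfack04}. It defines a resource
monotone \cite{albarelli18,takagi18} and controls the cost of simulation by phase-space sampling
\cite{pashayan15}, so its survival is a practical question as well as a fundamental one.

McClung, Keating, Steege, and Pattanayak \cite{mcclung10} found numerically that, at zero temperature, the
negative volume of damped Fock states $|n\rangle$ peaks at a finite, time-dependent $n$. They suggested that
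such a peak may be universal. Later studies have optimized particular states by squeezing
\cite{lejeannic18,provaznik24,nougmanov25}, and Arnhem {\it et al.} \cite{arnhem26} recently showed that the
decoherence time of cubic Gaussian states falls at least as the inverse square of their negativity. For
general states, negativity is gone after 50\% loss \cite{leonhardt94}, and every pure non-Gaussian state
keeps some until then \cite{nugmanov22}. There are also upper bounds that grow with the phase-space extent of
the state \cite{gagatsos26}. These results leave open how much negativity the best state retains.

In this paper we determine that amount to within a factor $\pi/2$ in $\int|W|$, for all times, temperatures,
and numbers of oscillators, with no restriction on the initial state or its energy. We then find the position
and height of the Fock-state peak and compare it with the optimum.

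Consider $m$ oscillators, each coupled with strength $\gamma$ to its own bath of mean occupation $\bar N$.
The interaction-picture master equation is \cite{gardiner00}
\begin{equation}
 \dot\rho=\frac{\gamma}{2}\sum_{j=1}^m\left(\bar N L[a_j^\dagger]+(\bar N+1)L[a_j]\right)\rho,
 \label{eq:master}
\end{equation}
with $L[O]\rho=2O\rho O^\dagger-O^\dagger O\rho-\rho O^\dagger O$. Let $\hat n=\sum_ja_j^\dagger a_j$, let
$D(\alpha)$ be the displacement by $\alpha\in\mathbb{C}^m$, and put
\begin{equation}
 K_c(\alpha)=D(\alpha)c^{\hat n}D(\alpha)^\dagger,\qquad d\mu(\alpha)=\frac{d^{2m}\alpha}{\pi^m}.
\end{equation}
We normalize the Wigner function as $W_\rho(\alpha)=2^m\Tr[\rho K_{-1}(\alpha)]$. Two standard identities
\cite{cahill69} will be used throughout:
\begin{gather}
 \int W_\rho^2\,d\mu=\Tr\rho^2,
 \label{eq:moyal}\\
 \int D(\alpha)AD(\alpha)^\dagger\,d\mu(\alpha)=(\Tr A)\,\mathbf{1},
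 \label{eq:resolution}
\end{gather}
the second holding weakly for trace-class $A$.

Under Eq.~\eqref{eq:master}, the characteristic function $\chi(\lambda)=\Tr[\rho D(\lambda)]$ of the initial
state $\rho$ evolves into
$\chi(e^{-\gamma t/2}\lambda)\exp[-(\bar N+\frac12)(1-e^{-\gamma t})|\lambda|^2]$. Define
\begin{equation}
 \sigma=(2\bar N+1)(e^{\gamma t}-1),\qquad q=\frac{1-\sigma}{1+\sigma}.
\end{equation}
The Wigner function at time $t$ is then $e^{m\gamma t}F_\rho(e^{\gamma t/2}\alpha)$, where $F_\rho$ is the
Cahill--Glauber distribution of order $-\sigma$ \cite{cahill69},
\begin{equation}
 F_\rho(\beta)=\Tr[\rho T(\beta)],\quad T(\beta)=(1+q)^mK_{-q}(\beta).
 \label{eq:F}
\end{equation}
The rescaling preserves the negative volume $\eta$. Writing $[x]_\pm=\max(\pm x,0)$, we therefore have
\begin{equation}
 \eta=\int[F_\rho]_-\,d\mu,\qquad M(\rho)\equiv\int|F_\rho|\,d\mu=1+2\eta.
\end{equation}
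The logarithmic negativity is $\ln M$. For $\sigma\geq1$, $F_\rho$ is a Husimi function or a smoothing of one,
and $M=1$. From now on $0<\sigma<1$.

Let $M_m(\sigma)$ be the supremum of $M(\rho)$ over all initial states. Our main result is
\begin{equation}
 \frac{2}{\pi}\,\sigma^{-m/2}\leq M_m(\sigma)<\sigma^{-m/2}.
 \label{eq:main}
\end{equation}
For comparison, Eqs.~\eqref{eq:resolution} and \eqref{eq:F} immediately give $M\leq\Tr|T|=\sigma^{-m}$, the
square of our ceiling. That trace-norm argument underlies the Berger--Coburn estimate in operator theory
\cite{berger94,dewage24}. At fixed $m$ and $\sigma\to0$, the exponent $m/2$ corresponds to the critical
smoothness in sharp forms of the Calder\'on--Vaillancourt theorem \cite{boulkhemair99}. Such estimates carry
unspecified $m$-dependent constants, whereas both constants in Eq.~\eqref{eq:main} are explicit and
independent of $m$.

In finite dimension, negativity can be bounded by applying the Cauchy--Schwarz inequality to the purity, and
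random states come close to that bound \cite{white20}. The argument fails for an oscillator, whose phase space
has infinite volume. We recover it by localizing the state with the filter $q^{\hat n/2}$. This filter is known
from the theory of grid states to act as a Gaussian blur combined with a Gaussian envelope \cite{matsuura20}.
We have chosen its strength so that the blur is exactly the one produced by the bath. Let
\begin{equation}
 g(\alpha)=(4\sigma)^{m/2}e^{-2\sigma|\alpha|^2},\quad
 \kappa_m=\sup_\tau\int g\,|W_\tau|\,d\mu,
 \label{eq:kappa}
\end{equation}
where $\tau$ runs over all states of $m$ oscillators. Note that $\int g^2d\mu=1$.

\paragraph{Proposition 1.} Every initial state satisfies $M(\rho)\leq\kappa_m\sigma^{-m/2}$, and
$\kappa_m<1$.

\paragraph{Proof.} Put $b=2\sqrt q/(1+q)=\sqrt{1-\sigma^2}$. Coherent states obey
$\langle\zeta|K_c(\alpha)|\zeta\rangle=e^{-(1-c)|\zeta-\alpha|^2}$ and
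$q^{\hat n/2}|\zeta\rangle=e^{-(1-q)|\zeta|^2/2}|\sqrt q\,\zeta\rangle$. Expanding the squares shows that
\begin{align}
 &(1-q)|\zeta|^2+2|\sqrt q\,\zeta-\alpha|^2\nonumber\\
 &\qquad=(1+q)|\zeta-b\alpha|^2+2\sigma|\alpha|^2.
\end{align}
A bounded operator is determined by its coherent-state expectation values, so
\begin{equation}
 q^{\hat n/2}K_{-1}(\alpha)\,q^{\hat n/2}=e^{-2\sigma|\alpha|^2}K_{-q}(b\alpha).
\end{equation}
For $z\in\mathbb{C}^m$ define the positive operator
$\tau_z=q^{\hat n/2}D(z)^\dagger\rho D(z)q^{\hat n/2}$. Since $2/(1+q)=1+\sigma$, its Wigner function is
\begin{equation}
 W_{\tau_z}(\alpha)=(1+\sigma)^me^{-2\sigma|\alpha|^2}F_\rho(z+b\alpha).
 \label{eq:filter}
\end{equation}
By Eq.~\eqref{eq:kappa}, $\int g|W_{\tau_z}|d\mu\leq\kappa_m\Tr\,\tau_z$. We integrate this inequality over
$z$, using Eq.~\eqref{eq:filter} on the left and Eq.~\eqref{eq:resolution} on the right:
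\begin{equation}
 \frac{(1+\sigma)^m}{(4\sigma)^{m/2}}M(\rho)\leq\kappa_m\Tr\,q^{\hat n}
 =\kappa_m\frac{(1+\sigma)^m}{(2\sigma)^m}.
\end{equation}
This is the first assertion.

The Cauchy--Schwarz inequality and Eq.~\eqref{eq:moyal} give $\kappa_m\leq1$. Suppose that $\kappa_m=1$. By
convexity there are pure states $\psi_l$ whose Wigner functions satisfy $\int g|W_l|d\mu\to1$. Then
$|W_l|\to g$ in $L^2$, so $W_l^2\to g^2$ in $L^1$. In particular, the probability measures $W_l^2d\mu$ have
uniformly small tails.

In quadratures $\alpha=(x+ip)/\sqrt2$, a pure state has
$W=2^m\int\psi(x+u)\psi^*(x-u)e^{-2ip\cdot u}du$, and Plancherel's theorem gives
\begin{equation}
 \int W^2\frac{dp}{(2\pi)^m}=2^m\!\int|\psi(x+u)|^2|\psi(x-u)|^2du.
\end{equation}
The right side is the density of $(X+X')/2$, where $X$ and $X'$ are independent samples from $|\psi|^2$. For
each coordinate and either sign,
\begin{equation}
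 \Pr(\pm X_j>R)^2\leq\Pr\left(\pm(X_j+X_j')/2>R\right).
\end{equation}
Hence the position distributions of the $\psi_l$ have uniformly small tails. A quarter turn of phase space
gives the same for momentum. A bounded set in $L^2(\mathbb{R}^m)$ with these two properties is relatively
compact \cite{pego85}, so a subsequence converges in norm to a state $\psi$.

Along this subsequence $W_l\to W_\psi$ uniformly, and therefore $|W_\psi|=g$. As $W_\psi$ is real, continuous,
and nowhere zero, it equals $g$ or $-g$. But $\int g\,d\mu=\sigma^{-m/2}\neq1$, which contradicts
normalization. \qedsymbol

To establish the other half of Eq.~\eqref{eq:main}, we superpose Fock states at random. Let $\Pi$ project onto
the $\Lambda^m$ states $|k_1,\dots,k_m\rangle$ with all $k_j<\Lambda$, and let $\psi_\Lambda$ be a uniformly
distributed unit vector in its range. Also let $\epsilon_k$, for $k\in\{0,1,\dots\}^m$, be independent
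exponential variables of mean one, and set
\begin{equation}
 Z=\sum_kt_k\epsilon_k,\qquad t_k=(1+q)^m(-q)^{k_1+\dots+k_m}.
\end{equation}
The $t_k$ are the eigenvalues of $T(\beta)$. They satisfy $\sum t_k=1$ and
$\sum|t_k|=\sum t_k^2=\sigma^{-m}$.

\paragraph{Proposition 2.} For every $m$ and $\sigma$,
\begin{equation}
 \lim_{\Lambda\to\infty}\E M(\psi_\Lambda)=\E|Z|\geq\frac2\pi\,\sigma^{-m/2}.
 \label{eq:random}
\end{equation}
Moreover, $\sigma^{m/2}\E|Z|\to\sqrt{2/\pi}$ as $\sigma\to0$, and also as $m\to\infty$ at fixed $\sigma$.

\paragraph{Proof.} For a Hermitian trace-class operator $A$ with eigenvalues $\lambda_i$, define
$h(A)=\E|\sum_i\lambda_i\epsilon_i|$. If $A$ has finite rank, then $h(A)=\E|\langle\xi|A|\xi\rangle|$ for a
standard complex Gaussian vector $\xi$ on any finite-dimensional space containing its range. Using one such
vector for two operators gives
\begin{equation}
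 |h(A)-h(A')|\leq\|A-A'\|_1,
 \label{eq:lip}
\end{equation}
and spectral truncation extends this to infinite rank.

Write $\psi_\Lambda=\xi/\|\xi\|$, with $\xi$ Gaussian on the range of $\Pi$. The length of $\xi$ is independent
of its direction, and $\E\|\xi\|^2=\Lambda^m$. The substitution $\beta=\sqrt\Lambda\,w$ therefore yields
\begin{equation}
 \E M(\psi_\Lambda)=\int h(\Pi T_w\Pi)\,d\mu(w),\quad T_w=T(\sqrt\Lambda\,w).
 \label{eq:avg}
\end{equation}
The integrand is at most $P(w)=\Tr(\Pi|T_w|)\leq\sigma^{-m}$, and Eq.~\eqref{eq:resolution} gives
$\int P\,d\mu=\sigma^{-m}$.

The operator $\sigma^m|T_w|$ is a displaced thermal state, whose $j$th photon number has mean
$\Lambda|w_j|^2+O(1)$ and variance $O(\Lambda)$. By Chebyshev's inequality, $P(w)\to\sigma^{-m}$ on the
polydisc $\max_j|w_j|<1$. There the Cauchy--Schwarz inequality for traces gives
\begin{align}
 \|T_w-\Pi T_w\Pi\|_1&\leq2\|(\mathbf{1}-\Pi)T_w\|_1\nonumber\\
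 &\leq2\sqrt{\sigma^{-m}[\sigma^{-m}-P(w)]}\to0.
\end{align}
The polydisc has $\mu$-measure one. By Eq.~\eqref{eq:lip} and bounded convergence, its contribution to
Eq.~\eqref{eq:avg} tends to $h(T_w)=\E|Z|$. In the limit it also carries the whole integral of $P$, so the
contribution of its complement vanishes. This proves the equality in Eq.~\eqref{eq:random}.

Next put $s_k=\sigma^{m/2}t_k$, so that $\sum s_k^2=1$. The variable $Y=\sigma^{m/2}Z$ has characteristic
function $\varphi(u)=\prod_k(1-ius_k)^{-1}$, and $|\varphi(u)|^{-2}=\prod_k(1+u^2s_k^2)\geq1+u^2$. Thus
\begin{align}
 \E|Y|&=\frac2\pi\int_0^\infty\frac{1-\mathrm{Re}\,\varphi(u)}{u^2}\,du\nonumber\\
 &\geq\frac2\pi\int_0^\infty\frac{1-(1+u^2)^{-1/2}}{u^2}\,du=\frac2\pi.
\end{align}
Finally, $Y$ has unit variance and mean $\sigma^{m/2}$, while
$\sum|s_k|^3\leq\max|s_k|=(1-q^2)^{m/2}$. The mean and this sum vanish in both of the stated limits. By
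Lyapunov's central limit theorem $Y$ tends to a standard normal variable, and $\E Y^2\leq2$ ensures that
$\E|Y|$ converges as well. \qedsymbol

Propositions 1 and 2 together give Eq.~\eqref{eq:main}. For example, after 10\% loss at zero temperature
($\sigma=1/9$), no state of one oscillator has $\eta\geq1$, while some have $\eta>0.45$. The ceiling can also
be read as a lifetime: an oscillator can exhibit $M\geq M_0>1$ only while
\begin{equation}
 \gamma t<\ln\left[1+\frac{1}{(2\bar N+1)M_0^2}\right].
\end{equation}
This inverse-square law holds for every state. It is the counterpart of the tradeoff found for cubic Gaussian
and Fock states in Ref.~\cite{arnhem26}, where the decoherence time is instead defined through the quadrature
coherence scale.

For many oscillators the prefactor in Eq.~\eqref{eq:main} drops out, leaving the exact rate
\begin{equation}
 \lim_{m\to\infty}\frac{\ln M_m}{m}=-\frac12\ln\left[(2\bar N+1)(e^{\gamma t}-1)\right].
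 \label{eq:rate}
\end{equation}
Although the baths are independent, independent preparations cannot reach this rate. Suppose that $\rho$ is a
mixture of products of blocks, each containing at most $k$ oscillators. Since $M$ is convex and is
multiplicative on products, Proposition 1 gives
\begin{equation}
 M(\rho)\leq\theta_k^m\sigma^{-m/2}\leq\frac\pi2\,\theta_k^mM_m,
\end{equation}
where $\theta_k=\max_{j\leq k}\kappa_j^{1/j}<1$. At any fixed $\sigma$, states with bounded entanglement depth
thus fall short of the optimum by a factor exponential in $m$.

Near $\sigma=1$, where $M$ is close to one, Eq.~\eqref{eq:main} does not fix the order of magnitude of $\eta$
itself. For a single oscillator we can determine this too.

\paragraph{Proposition 3.} Let $\eta_{\max}=(M_1-1)/2$. There is an absolute constant $C$ such that, for all
$0<\sigma<1$,
\begin{equation}
 \frac{1}{2\pi}\frac{q^2}{\sqrt\sigma}\leq\eta_{\max}\leq C\frac{q^2}{\sqrt\sigma}.
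 \label{eq:threshold}
\end{equation}

\paragraph{Proof.} For $\sigma\leq\pi^{-2}$ the lower bound follows from Eq.~\eqref{eq:main}. In general,
Proposition 2 and $\E Z=1$ give $\eta_{\max}\geq\E[Z]_-$. By Jensen's inequality, replacing the $\epsilon_k$
with $k\geq2$ by their means can only lower this expectation, so
\begin{align}
 \eta_{\max}&\geq(1+q)\,\E\left[q\epsilon_1-\epsilon_0-\frac{q^2}{1+q}\right]_+\nonumber\\
 &=q^2e^{-q/(1+q)}\geq q^2/2.
\end{align}
This covers $\sigma\geq\pi^{-2}$.

For $q\geq1/10$ the upper bound follows from Eq.~\eqref{eq:main}. Let $q<1/10$. By convexity we may take a
pure state $\psi$. The functions $p_k(\zeta)=|\langle\psi|D(\zeta)|k\rangle|^2$ each integrate to one, and
$F=(1+q)\sum_k(-q)^kp_k$. Hence
\begin{equation}
 \eta\leq(1+q)\int[qp_1-p_0]_+\,d\mu+\frac{q^3}{1-q}.
 \label{eq:split}
\end{equation}
In terms of the entire function $f(\zeta)=\sum_k\langle\psi|k\rangle\zeta^k/\sqrt{k!}$, we have
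$p_0=e^{-|\zeta|^2}|f|^2$ and $p_1=e^{-|\zeta|^2}|f'-\zeta^*f|^2$. On the unit disc, therefore,
\begin{equation}
 [qp_1-p_0]_+\leq\left[2q|f'|^2-\tfrac45|f|^2\right]_+.
 \label{eq:local}
\end{equation}
Let $A$ be the maximum of $|f|$ on $|\zeta|\leq8$, and let $B=|f(\zeta_0)|$ be its maximum on $|\zeta|\leq2$.
Cauchy's estimate gives $|f'|\leq B$ on the unit disc, so the right side of Eq.~\eqref{eq:local} vanishes
unless $|f|^2\leq5qB^2/2$.

Any $w$ with $|w|^2\leq5qB^2/2$ has $|w|\leq B/2$. We apply Jensen's formula to $f-w$ on the circle
$|\zeta-\zeta_0|=6$. It shows that $f$ takes the value $w$ at most
\begin{equation}
 \log_2\frac{A+B/2}{B/2}\leq\log_2\frac{3A}{B}\leq\frac{2A^2}{B^2}
\end{equation}
times in $|\zeta-\zeta_0|\leq3$, a region that contains the unit disc. Since $|f'|^2$ is the Jacobian of
$\zeta\mapsto f(\zeta)$, a change of variables gives
\begin{equation}
 \int_{|\zeta|\leq1}[qp_1-p_0]_+\,d\mu\leq2q\cdot\frac{5qB^2}{2}\cdot\frac{2A^2}{B^2}=10q^2A^2.
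\end{equation}
By the Cauchy--Schwarz inequality, $A^2\leq e^{128}\sum_k2^{-k}p_k(0)$. Applying these estimates to
$D(z)^\dagger\psi$ and integrating over $z$ bounds the integral in Eq.~\eqref{eq:split} by $20e^{128}q^2$.
Thus $\eta\leq Cq^2$, with a constant that we have not tried to optimize. \qedsymbol

We now return to the Fock states of one oscillator. Let $\eta_n$ be the negative volume at time $t$ for the
initial state $|n\rangle$. At weak noise the curves of $\eta_n$ against $n$ collapse onto the single function
\begin{align}
 \Phi(y)&=\frac{\sqrt{2y}}{\pi^{3/2}}\int_0^1\frac{e^{-2yu}\,du}{[u(1-u)]^{1/4}}\nonumber\\
 &=\frac{\Gamma(3/4)}{\pi}(2y)^{1/4}e^{-y}I_{1/4}(y).
 \label{eq:Phi}
\end{align}
The second line follows from Poisson's integral for the modified Bessel function $I_{1/4}$.

\paragraph{Proposition 4.} For each $0<\sigma<1$, $\eta_n\to0$ as $n\to\infty$, and $\eta_n$ has a positive
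maximum at some finite $n_*$. As $\sigma\to0$,
\begin{equation}
 \sup_n\left|\sqrt\sigma\,\eta_n-\Phi\left(\sigma(n+\tfrac12)\right)\right|\to0.
 \label{eq:collapse}
\end{equation}
Any choice of maximizer satisfies $\sigma n_*\to y_*$ and $\sqrt\sigma\,\eta_{n_*}\to\Phi(y_*)$, where $y_*$ is
the unique positive root of $I_{-3/4}(y)=I_{1/4}(y)$.

\paragraph{Proof.} Put $\nu=4n+2$ and $\ell_n(x)=(-1)^ne^{-x/2}L_n(x)$, with $L_n$ the Laguerre polynomial. The
Wigner function of $|n\rangle$ is $2\ell_n(4|\alpha|^2)$. Since $\tau_0=q^n|n\rangle\langle n|$,
Eq.~\eqref{eq:filter} gives
\begin{equation}
 \eta_n=\frac{1-\sigma}{2}\,q^n\int_0^\nu e^{\sigma x/2}[\ell_n(x)]_-\,dx.
 \label{eq:etan}
\end{equation}
The integral stops at $\nu$ because all zeros of $L_n$ lie in $(0,\nu)$ \cite{szego75}. With $y=\sigma\nu/4$
and $v_n(u)=\sqrt\nu\,\ell_n(\nu(1-u))$, Eq.~\eqref{eq:etan} becomes
\begin{equation}
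 \sqrt\sigma\,\eta_n=\omega\sqrt y\int_0^1e^{-2yu}[v_n(u)]_-\,du,
 \label{eq:scaled}
\end{equation}
where $\omega=(1-\sigma)e^\sigma(qe^{2\sigma})^n$. Because $\ln q=-2(\sigma+\sigma^3/3+\cdots)$, we have
$\omega\leq1$, and $\omega\to1$ when $\sigma\to0$ with $y$ bounded.

We need two classical estimates. The first (Lemma 1.5.3 of Ref.~\cite{thangavelu93}) implies
\begin{equation}
 |v_n(u)|\leq C_1[u(1-u)]^{-1/4},\qquad0<u<1,
 \label{eq:envelope}
\end{equation}
with $C_1$ independent of $n$. The second is the Plancherel--Rotach formula (Theorem 8.22.8 of
Ref.~\cite{szego75}). With $u=\sin^2\phi$ and $0<\phi<\pi/2$, it reads
\begin{equation}
 v_n(u)=\sqrt{\frac2\pi}\,
 \frac{\sin\left[\frac\nu4(\sin2\phi-2\phi)+\frac{3\pi}{4}\right]+O(n^{-1})}{[u(1-u)]^{1/4}},
 \label{eq:PR}
\end{equation}
uniformly on compact subsets of $0<u<1$.

Eqs.~\eqref{eq:scaled} and \eqref{eq:envelope} give $\sqrt\sigma\,\eta_n\leq C_2\Phi(y)$ for all $n$ and
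$\sigma$, with $C_2$ absolute. The function $\Phi$ vanishes as $y^{1/2}$ at zero and as $y^{-1/4}$ at infinity.
Hence $\eta_n\to0$ at fixed $\sigma$. Since $\eta_1>0$ by Eq.~\eqref{eq:etan}, a positive maximum exists.

Now take a sequence of pairs $(\sigma,n)$ along which $\sigma\to0$ and $y$ converges in $[0,\infty]$. If the
limit is $0$ or $\infty$, both terms in Eq.~\eqref{eq:collapse} tend to zero by the bound just obtained.
Otherwise $n\to\infty$. The phase $\sin2\phi-2\phi$ has nonzero derivative for $0<u<1$, so on compact
subintervals the negative part of the sine in Eq.~\eqref{eq:PR} converges weakly to its mean value $1/\pi$.
Eq.~\eqref{eq:envelope} makes the contributions near the endpoints uniformly small. The right side of
Eq.~\eqref{eq:scaled} is therefore $\Phi(y)+o(1)$. Every sequence with $\sigma\to0$ has a subsequence of one of
these types, which proves Eq.~\eqref{eq:collapse}.

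It remains to show that $\Phi$ has a single maximum. The identity $(y^{1/4}I_{1/4})'=y^{1/4}I_{-3/4}$ shows
that $\Phi'$ has the sign of $1-r$, where $r=I_{1/4}/I_{-3/4}$ and $I_{-3/4}>0$. The Bessel recurrences give
$r'=1-r^2+r/(2y)$, which is positive wherever $r=1$. Thus $r=1$ has at most one solution. It has one because
$\Phi$ is positive and vanishes at both ends. The statements about $n_*$ now follow from the uniform
convergence in Eq.~\eqref{eq:collapse}. \qedsymbol

The first few terms of the Bessel series give $y_*\approx0.676$ and $\Phi(y_*)\approx0.197$. At weak noise the
peak observed in Ref.~\cite{mcclung10} therefore has position and height
\begin{equation}
 n_*\approx\frac{0.676}{(2\bar N+1)\gamma t},\qquad
 \eta_{n_*}\approx\frac{0.197}{\sqrt{(2\bar N+1)\gamma t}}.
\end{equation}
In the same limit, with $\Lambda\to\infty$ taken first, the random states of Proposition 2 have
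$\sqrt\sigma\,\E\eta\to1/\sqrt{2\pi}\approx0.399$, and every state has $\sqrt\sigma\,\eta<1/2$. The best Fock
state thus has the optimal scaling with time, but a random superposition retains on average slightly more than
twice its negative volume.

In conclusion, the largest Wigner negativity that survives thermal damping is $\sigma^{-m/2}$ in $\int|W|$, up
to a factor between $2/\pi$ and one. This yields the exact rate \eqref{eq:rate}, which is out of reach for
states of bounded entanglement depth. For one oscillator, the largest negative volume falls as $t^{-1/2}$ at
early times and vanishes quadratically at $\sigma=1$. We have not determined the exact prefactor in
Eq.~\eqref{eq:main}, or whether any state attains the supremum at finite $m$. Both questions remain open.

\end{document}
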